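\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[A short proof of the sharp Hardy Uncertainty Principle]{A short proof of the sharp Hardy Uncertainty Principle for Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escauriaza, Kenig, Ponce and Vega extended Hardy's uncertainty principle, with the sharp constant, to Schr\"odinger equations with potentials. We give a short and self-contained proof of their theorem. After one variable is added, the equation takes Cauchy--Riemann form, and an elementary two-time estimate replaces their infinite iteration. The optimal interior Gaussian bounds follow from the same argument.
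\end{abstract}
\maketitle

\section{Introduction}

This paper is about uniqueness for the Schr\"odinger equation
\begin{equation}\label{E: eq}
\partial_tu=i\left(\triangle u+V(x,t)u\right),\ \text{in}\ \Rn\times[0,T],
\end{equation}
with a bounded complex-valued potential $V$. The question is how fast a nonzero solution can decay at both times $0$ and $T$.

The model is Hardy's theorem \cite{Ha} on a function $f$ and its Fourier transform $\hat f(\xi)=(2\pi)^{-n/2}\int e^{-i\xi\cdot x}f(x)\,dx$. Its $L^2$ form \cite{CP,SST} reads:

\smallskip
\emph{For $\alpha\beta\le 4$, no $f\neq 0$ has both $e^{|x|^2/\beta^2}f$ and $e^{4|\xi|^2/\alpha^2}\hat f$ in $L^2(\Rn)$.}
\smallskip

Up to a dilation and unimodular factors, $e^{iT\triangle}$ is the Fourier transform. So an equivalent statement is that a free wave with
\begin{equation}\label{E: decay}
\|e^{|x|^2/\beta^2}u(0)\|_{L^2(\Rn)}+\|e^{|x|^2/\alpha^2}u(T)\|_{L^2(\Rn)}<+\infty
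\end{equation}
vanishes when $T/\alpha\beta\ge 1/4$.

Following \cite{KPV,EKPV06}, Escauriaza, Kenig, Ponce and Vega studied bounded potentials which satisfy one of two conditions:
\begin{enumerate}
\item[(i)] $V=V_1(x)+V_2(x,t)$, where $V_1$ is real and
\[\sup_{[0,T]}\|e^{T^2|x|^2/(\alpha t+\beta(T-t))^2}V_2(t)\|_{L^\infty(\Rn)}<+\infty;\]
\item[(ii)] $\|V\|_{L^1([0,T],L^\infty(\Rn\setminus B_\rho))}\to 0$ as $\rho\to+\infty$.
\end{enumerate}
They obtained uniqueness for $T/\alpha\beta>1/2$ in \cite{EKPV08}, and then the following sharp result \cite[Theorem 1]{EKPV10}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{T: hardy}
Let $\alpha,\beta>0$, let $V$ be bounded and satisfy \textup{(i)} or \textup{(ii)}, and let $u\in C([0,T],L^2(\Rn))$ satisfy \eqref{E: eq} and \eqref{E: decay}. If $T/\alpha\beta>1/4$, then $u\equiv 0$.
\end{theorem}

At $T/\alpha\beta=1/4$ there are counterexamples, with complex potentials in \cite[Theorem 2]{EKPV10} and with real compactly supported ones in the preprint \cite{FS}. In the remaining range our argument recovers the optimal interior estimate \cite[Theorem 3]{EKPV10}.

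\begin{theorem}\label{T: interior}
Let $u$ and $V$ be as in Theorem \ref{T: hardy}, but with $T/\alpha\beta\le 1/4$. Define $R\in(0,1]$ by $T/\alpha\beta=R/(2+2R^2)$, and put
\[
a(t)=\frac{\alpha\beta RT}{2(\alpha t+\beta(T-t))^2+2R^2(\alpha t-\beta(T-t))^2}\,,\qquad v=e^{\left(a+\frac{i\dot a}{8a}\right)|x|^2}u.
\]
Then
\[
\sup_{[0,T]}\|v(t)\|_{L^2(\Rn)}+\|\sqrt{t(T-t)}\,\nabla v\|_{L^2(\Rn\times[0,T])}
\]
is at most $N$ times the sum in \eqref{E: decay}, where $N=N(n,T,\alpha,\beta,\|V\|_\infty)$.
\end{theorem}

The proof in \cite{EKPV10} starts from the interior Gaussian bounds of \cite{EKPV08} and an Appell transform. It improves the Gaussian weight infinitely many times by logarithmic convexity, and identifies the limit through a nonlinear differential equation. Each step rests on a commutator calculation which needs a delicate regularization. We know of no other route to the constant $1/4$ for these potentials; see the surveys \cite{EKPV12,FM}, and \cite{CF} for the magnetic case. The short proof by Liouville's theorem in \cite{FM} is for $V\equiv 0$.

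Our strategy is the following. Let $q(t)=q(0)+it$, with $\re q>0$, and set
\begin{equation}\label{E: U}
U(x,y,t)=e^{(|x+y|^2-|x|^2)/4q(t)}\,u(x+y,t).
\end{equation}
Along a ray $y=e^s\omega$, $|\omega|=1$, this function solves
\begin{equation}\label{E: CR}
\Big(\partial_t+\frac iq\,\partial_s\Big)U=i\triangle_xU+iV(x+y,t)\,U.
\end{equation}
The operator on the left is a multiple of the Cauchy--Riemann operator in the variable $e^s/q(t)$, which ranges over a sector. On the right, $i\triangle_x$ is skew-symmetric and the potential is still bounded. We may therefore multiply $U$ by any holomorphic function of $e^s/q(t)$ without changing the equation, and argue as in the proof of the Phragm\'en--Lindel\"of principle. The hypothesis $T/\alpha\beta>1/4$ allows a sector of opening less than $\pi/2$.

Apart from $V$, the coefficients in \eqref{E: CR} depend only on $t$. So the substitute for the maximum principle comes from solving a scalar linear differential equation on the Fourier side (Lemma \ref{L: two}). To apply it we need only a crude growth bound (Lemma \ref{L: growth}). We prove that bound as well, so no result from the papers above is assumed. There is no iteration, no commutator calculation and no Appell transform. Unlike \cite{EKPV10}, we do not avoid holomorphic functions, though we use only explicit multipliers and one shift of contour.

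The closest earlier idea is due to Cowling, Escauriaza, Kenig, Ponce and Vega \cite{CEKPV}. They divide a free wave by a Gaussian wave and find a Cauchy--Riemann structure in the equation for the Fourier transform of the quotient. They use it for the end-point case with $V\equiv0$, taking Theorem \ref{T: interior} as an input. What we add is the translation variable $y$ in \eqref{E: U}. It makes $U$ a vector-valued relative of the Bargmann transform \cite{Ba}, on which $V$ still acts by multiplication. The first two lemmas adapt known devices. Integrating some frequencies forward in time and the others backward comes from \cite{KPV}. The weight $e^{Kt^2}$ is classical in backward uniqueness; compare \cite{LM,AN}. The heat regularization used for (i) comes from \cite{EKPV08}.

\section{Three Lemmas}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm in the space variables, and $D=-i\nabla$. Equations hold in the sense of distributions. For $u$ in $C([0,T],L^2(\Rn))$, equation \eqref{E: eq} is equivalent to Duhamel's formula. By Gronwall's inequality, a solution which vanishes at one time vanishes at all times.

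\begin{lemma}\label{L: two}
Let $m(\xi,t)$ be a polynomial in $\xi\in\R^k$, with coefficients smooth in $t\in[0,L]$, such that $\re m$ does not depend on $t$. Let $f:[0,L]\to L^2(\R^k)$ be bounded and weakly continuous, and suppose that
\[
\partial_tf=m(D,t)f+g,\qquad \|g(t)\|\le M\|f(t)\|+b\quad\text{for a.e. }t,
\]
with constants $M,b\ge0$. Then
\[
\sup_{[0,L]}\|f(t)\|\le 2e^{4\pi M^2L^2}\left(\|f(0)\|+\|f(L)\|+Lb\right).
\]
\end{lemma}

\begin{proof}
Put $\sigma(\xi)=\re m(\xi,t)$. We have $\partial_t\hat f=m\hat f+\hat g$. Since $m$ is locally bounded and $f$ is weakly continuous, we can integrate this equation from either end $t_0\in\{0,L\}$. For every $t$ and almost every $\xi$, this gives
\begin{equation}\label{E: ode}
|\hat f(t)|\le e^{\sigma(t-t_0)}|\hat f(t_0)|+\Big|\int_{t_0}^te^{\sigma(t-\tau)}|\hat g(\tau)|\,d\tau\Big|.
\end{equation}
Let $K=4\pi M^2$. Choose $t_0=0$ if $\sigma(\xi)+2Kt\le0$, and $t_0=L$ otherwise. For $\tau$ between $t_0$ and $t$,
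\[
\sigma(t-\tau)+Kt^2-K\tau^2=(\sigma+2Kt)(t-\tau)-K(t-\tau)^2\le-K(t-\tau)^2.
\]
Hence
\[
e^{Kt^2}|\hat f(t)|\le|\hat f(0)|+e^{KL^2}|\hat f(L)|+\int_0^Le^{-K(t-\tau)^2}e^{K\tau^2}|\hat g(\tau)|\,d\tau.
\]
Take $L^2$ norms in $\xi$ and use $M\int_0^Le^{-K(t-\tau)^2}d\tau\le\frac12$. The finite number $Y=\sup_te^{Kt^2}\|f(t)\|$ then satisfies
\[
Y\le e^{KL^2}\left(\|f(0)\|+\|f(L)\|+Lb\right)+\tfrac12Y.\qedhere
\]
\end{proof}

In our applications $f$ is visibly continuous in $t$ with values in $L^2_{\mathrm{loc}}$. Weak continuity then follows from boundedness in $L^2$, which we check each time.

The next lemma is the only place where (i) and (ii) are used.

\begin{lemma}\label{L: growth}
Let $u$ and $V$ be as in Theorem \ref{T: hardy}, with no restriction on $T/\alpha\beta$. Then there is a constant $C$ such that
\begin{equation}\label{E: growth}
\sup_{[0,T]}\|e^{\lambda\cdot x}u(t)\|\le Ce^{C|\lambda|^2},\ \text{for all}\ \lambda\in\Rn.
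\end{equation}
\end{lemma}

\begin{proof}
Let $w=e^{\lambda\cdot x}$. The operator $w\,i\triangle\,w^{-1}$ has symbol $2\lambda\cdot\xi+i(|\lambda|^2-|\xi|^2)$. So if $v\in C([0,T],L^2)$ solves $\partial_tv=i(\triangle+W)v+F$ with $W$ bounded, Lemma \ref{L: two} gives
\begin{equation}\label{E: linear}
\sup_t\|wv(t)\|\le 2e^{4\pi T^2\|W\|_\infty^2}\big(\|wv(0)\|+\|wv(T)\|+T\sup_t\|wF(t)\|\big),
\end{equation}
\emph{provided that the left side is finite}. By \eqref{E: decay}, $\|wu(0)\|+\|wu(T)\|\le Ce^{C|\lambda|^2}$. In view of \eqref{E: linear} with $v=u$, $W=V$ and $F=0$, it suffices to show that $\sup_t\|wu(t)\|<+\infty$ for each fixed $\lambda$. After a rotation, $w=e^{\ell x_1}$ with $\ell=|\lambda|$. Put $w_j=\min(w,j)$, so that $|\nabla w_j|\le\ell w_j$.

\smallskip
\emph{Case} (i). Here $V_1$ is bounded, $H=\triangle+V_1$ is self-adjoint and bounded above, and $F=iV_2u$ satisfies $\sup_t\|wF(t)\|<+\infty$. Let $\re\zeta=\e>0$, $\varphi\in L^2$ and $\psi(r)=e^{r\zeta H}\varphi$. For $r>0$, $\psi(r)$ is in the domain of $H$, and integration by parts gives
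\begin{align*}
\tfrac12\tfrac d{dr}\|w_j\psi\|^2&=\re\big[\zeta(H\psi,w_j^2\psi)\big]\\
&\le-\e\|w_j\nabla\psi\|^2+2\ell|\zeta|\,\|w_j\nabla\psi\|\,\|w_j\psi\|+\e\|V_1\|_\infty\|w_j\psi\|^2\\
&\le\left(\ell^2|\zeta|^2/\e+\e\|V_1\|_\infty\right)\|w_j\psi\|^2.
\end{align*}
Integrating over $0<r<1$ and letting $j\to+\infty$, we get
\begin{equation}\label{E: heat}
\|we^{\zeta H}\varphi\|\le e^{\ell^2|\zeta|^2/\e+\e\|V_1\|_\infty}\|w\varphi\|.
\end{equation}
It follows that
\[
v(t)=e^{\e H}u(t)=e^{(\e+it)H}u(0)+\int_0^te^{(\e+i(t-\tau))H}F(\tau)\,d\tau
\]
has $\sup_t\|wv(t)\|<+\infty$. Since $\partial_tv=iHv+e^{\e H}F$, we may use \eqref{E: linear} with $W=V_1$ and source $e^{\e H}F$. By \eqref{E: heat} with $\zeta=\e$, the right side stays bounded as $\e\to0$. As $e^{\e H}u(t)\to u(t)$ in $L^2$, Fatou's lemma finishes this case.

\smallskip
\emph{Case} (ii). Consider the entire function $p(\zeta)=\pi^{-1/2}\int_\zeta^{+\infty}e^{-r^2}dr$, for which $p(\zeta)+p(-\zeta)=1$. For $0\le\tau\le T$, put $E_\pm(\tau)=p(\pm D_1)e^{\pm i\tau\triangle}$. Apply $p(D_1)$ to Duhamel's formula from time $0$, apply $p(-D_1)$ to the formula from time $T$, and add:
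\begin{multline}\label{E: duhamel}
u(t)=E_+(t)u(0)+E_-(T-t)u(T)\\
+i\int_0^tE_+(t-\tau)(Vu)(\tau)\,d\tau-i\int_t^TE_-(\tau-t)(Vu)(\tau)\,d\tau.
\end{multline}
When $\xi_1$ is replaced by $\xi_1+i\eta$, $0\le\eta\le\ell$, the symbol of $E_\pm(\tau)$ has modulus
\[
|p(\pm(\xi_1+i\eta))|\,e^{\pm2\tau\eta\xi_1}\le\frac{e^{\eta^2}}{\sqrt\pi}\int_{\pm\xi_1}^{+\infty}e^{-r^2+2\tau\eta r}\,dr\le A:=e^{(1+T^2)\ell^2}.
\]
Shifting the contour in $\xi_1$ shows that each $E=E_\pm(\tau)$ satisfies $\|wE\varphi\|\le A\|w\varphi\|$, first for $\varphi\in C_0^\infty$ and then, by density, whenever $\varphi,w\varphi\in L^2$. Also $\|E\varphi\|\le\|\varphi\|$. Therefore, for all $\varphi\in L^2$,
\[
\|w_jE\varphi\|\le\|wE(\varphi1_{w\le j})\|+j\|E(\varphi1_{w>j})\|\le2A\|w_j\varphi\|.
\]
Choose $\rho$ with $2A\|V\|_{L^1([0,T],L^\infty(\Rn\setminus B_\rho))}\le\frac12$. By \eqref{E: duhamel}, the finite numbers $Y_j=\sup_t\|w_ju(t)\|$ satisfy
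\[
Y_j\le2A\big(\|wu(0)\|+\|wu(T)\|+Te^{\ell\rho}\|V\|_\infty\sup_t\|u(t)\|\big)+\tfrac12Y_j.
\]
So they are bounded, and we let $j\to+\infty$.
\end{proof}

We now choose $q$. Given an angle $0<\Theta\le\pi/2$, set
\[
q(t)=it+\frac{iT\beta}{\alpha e^{i\Theta}-\beta}\,,\qquad\text{so that}\quad q(T)=\frac\alpha\beta\,e^{i\Theta}q(0).
\]
The real part of $q$ is a positive constant. Put
\begin{equation}\label{E: a}
a(t)=\re\frac1{4q(t)}=\frac{\re q}{4|q(t)|^2}=\frac{\alpha\beta T\sin\Theta}{4\,|\alpha te^{i\Theta}+\beta(T-t)|^2}\,.
\end{equation}
In particular,
\begin{equation}\label{E: ends}
\beta^2a(0)=\alpha^2a(T)=\frac{\alpha\beta}{4T}\,\sin\Theta.
\end{equation}
The function $\theta(t)=\arg q(t)-\arg q(0)-\Theta/2$ has derivative $\dot\theta=\im(i/q)=4a$, and it increases from $-\Theta/2$ to $\Theta/2$ on $[0,T]$.

The main estimate is the following.

\begin{lemma}\label{L: main}
Let $V$ be bounded and let $u\in C([0,T],L^2(\Rn))$ satisfy \eqref{E: eq} and \eqref{E: growth}. For $0<\Theta<\pi/2$ and $0\le\mu<1$, put
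\[
\gamma(t)=1-\mu\cos2\theta(t),\qquad J(t)=\gamma(t)^{-\frac n4}\,\|e^{a(t)|x|^2/\gamma(t)}u(t)\|.
\]
Then $J(t)\le N(J(0)+J(T))$ on $[0,T]$, where $N$ depends only on an upper bound for $\|V\|_\infty/\min a$. In particular, $N$ is independent of $\mu$.
\end{lemma}

\begin{proof}
Write \eqref{E: U} as $U=e^\phi u(x+y,t)$, with $\phi=(2x\cdot y+|y|^2)/4q$. Then
\begin{align*}
e^{-\phi}\,\partial_tU&=\partial_tu-\tfrac iq\,\phi u,\\
e^{-\phi}\,y\cdot\nabla_yU&=y\cdot\nabla u+\phi u+\tfrac{|y|^2}{4q}\,u,\\
e^{-\phi}\,\triangle_xU&=\triangle u+\tfrac1q\,y\cdot\nabla u+\tfrac{|y|^2}{4q^2}\,u.
\end{align*}
Fix $\omega\in S^{n-1}$ and take $y=e^s\omega$, $s\in\R$, so that $y\cdot\nabla_y$ becomes $\partial_s$. The three identities hold for distributions in $(x,s,t)$, because $(x,s,t)\mapsto(x+e^s\omega,s,t)$ is a diffeomorphism. Together they give \eqref{E: CR}. Moreover, translating $x$ and using \eqref{E: growth},
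\begin{equation}\label{E: normU}
\|U(\cdot,y,t)\|=e^{-a|y|^2}\|e^{2ay\cdot x}u(t)\|\le C'e^{C'|y|^2}.
\end{equation}

Let $z=\sqrt{a(t)}\,e^{s-i\theta(t)}$. This is a constant multiple of $e^s/q(t)$, so it is annihilated by $\partial_t+\frac iq\partial_s$. Since $\Theta<\pi/2$, we can fix $\nu$ with $2<\nu<\pi/\Theta$. For $\e>0$ define, with principal branches,
\[
f(x,s,t)=z^{\frac n2}\,e^{\mu z^2-\e z^\nu}\,U(x,e^s\omega,t).
\]
Then $f$ also solves \eqref{E: CR}. It is bounded in $L^2(\R^{n+1},dx\,ds)$, uniformly in $t$. Indeed, $\re z^\nu\ge|z|^\nu\cos(\nu\Theta/2)$ and the cosine is positive, so $e^{-\e z^\nu}$ dominates $e^{\mu z^2}$ and the growth in \eqref{E: normU} as $s\to+\infty$. As $s\to-\infty$, the factor $z^{n/2}$ decays exponentially.

With $\theta$ as the time variable, the equation reads
\[
\partial_\theta f=\frac1{4a}\Big(i\triangle_x-\frac iq\,\partial_s\Big)f+g,\qquad|g|\le\frac{\|V\|_\infty}{4\min a}\,|f|.
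\]
If $(\xi,\sigma)$ is dual to $(x,s)$, the operator on the right has symbol $(-i|\xi|^2+\sigma/q)/4a$, whose real part is $\sigma$. Lemma \ref{L: two} applies and gives, in the original time variable,
\begin{equation}\label{E: max}
\|f(t)\|\le N\left(\|f(0)\|+\|f(T)\|\right),
\end{equation}
with $N$ as in the statement. By monotone convergence, \eqref{E: max} also holds for $\e=0$. In that case we use \eqref{E: normU}, the identity $\re z^2=a|y|^2\cos2\theta$ and polar coordinates, $|z|^n\,ds\,d\omega=a^{n/2}\,dy$, to find
\begin{equation}\label{E: polar}
\int_{S^{n-1}}\|f(t)\|^2\,d\omega=a^{\frac n2}\iint e^{4ax\cdot y-2a\gamma|y|^2}|u(x,t)|^2\,dy\,dx=\left(\tfrac\pi2\right)^{\frac n2}J(t)^2.
\end{equation}
The lemma follows on taking $L^2(S^{n-1})$ norms in \eqref{E: max}.
\end{proof}

\section{Proofs of Theorems \ref{T: hardy} and \ref{T: interior}}

By Lemma \ref{L: growth}, we may use Lemma \ref{L: main} under the hypotheses of either theorem.

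\begin{proof}[Proof of Theorem \ref{T: hardy}]
Let $\Theta=2\arctan(\alpha\beta/4T)$. The hypothesis $T/\alpha\beta>1/4$ says exactly that $\Theta<\pi/2$. For $0\le\mu<1$ we have $\gamma(0)=\gamma(T)\ge1-\cos\Theta$, so \eqref{E: ends} gives
\[
\frac{\beta^2a(0)}{\gamma(0)}=\frac{\alpha^2a(T)}{\gamma(T)}\le\frac{\alpha\beta}{4T}\,\frac{\sin\Theta}{1-\cos\Theta}=1.
\]
By \eqref{E: decay}, $J(0)+J(T)$ is bounded independently of $\mu$. At the time $t_*$ where $\theta(t_*)=0$, Lemma \ref{L: main} yields
\[
(1-\mu)^{-\frac n4}\|u(t_*)\|\le J(t_*)\le N\left(J(0)+J(T)\right).
\]
Letting $\mu\to1$, we get $u(t_*)=0$. Hence $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: interior}]
Let $\Theta_0=2\arctan R\le\pi/2$, so that $\sin\Theta_0=4T/\alpha\beta$. For real $r_1,r_2$,
\[
(1+R^2)\,|r_1e^{i\Theta_0}+r_2|^2=(r_1+r_2)^2+R^2(r_1-r_2)^2.
\]
So for $\Theta=\Theta_0$, \eqref{E: a} is the function $a$ of the theorem. Since $\dot q=i$, we have $1/4q=a+i\dot a/8a$, and hence $v=e^{|x|^2/4q}u$. It suffices to prove the estimate for $v=e^{|x|^2/4q}u$ uniformly in $\Theta\in[\Theta_0/2,\Theta_0)$, because both norms are lower semicontinuous under convergence in distributions.

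For these angles take $\mu=0$. Then $J(t)=\|v(t)\|$, and by \eqref{E: ends}, $J(0)+J(T)$ is at most the sum in \eqref{E: decay}. Lemma \ref{L: main} thus bounds $\sup_t\|v(t)\|$.

For the gradient, consider $f=z^{n/2}U$, that is, $\mu=\e=0$. By \eqref{E: max} and \eqref{E: polar}, $f$ is bounded in $L^2$ for almost every $\omega$. Use \eqref{E: ode} in the time $\theta$, from the left end if $\sigma\le0$ and from the right end otherwise. With $\delta=\Theta/2-|\theta|$, it gives
\[
|\hat f|\le e^{-|\sigma|\delta}\big(|\hat f|_{t=0}+|\hat f|_{t=T}\big)+\int_{-\Theta/2}^{\Theta/2}e^{-|\sigma||\theta-\tau|}|\hat g(\tau)|\,d\tau.
\]
We have $\int\delta\sigma^2e^{-2|\sigma|\delta}\,d\theta\le\frac12$ and $\int_\R|\sigma|e^{-|\sigma\tau|}\,d\tau\le2$. So Young's inequality, Plancherel's theorem and \eqref{E: max} show that
\[
\int\delta\,\|\partial_sf\|^2\,d\theta\le N\left(\|f(0)\|+\|f(T)\|\right)^2.
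\]
Here $\delta$ is comparable to $t(T-t)$, and $\partial_sf-\frac n2f=z^{n/2}\,y\cdot\nabla_yU$. Integrating in $\omega$, we obtain
\begin{equation}\label{E: radial}
\|\sqrt{t(T-t)}\,y\cdot\nabla_yU\|_{L^2(\R^{2n}\times[0,T])}\le N\left(J(0)+J(T)\right).
\end{equation}
The distribution $y\cdot\nabla_yU$ has no part supported on $y=0$, since $U$ is locally integrable and the vector field vanishes there.

In the variables $x$ and $X=x+y$, we have $U=e^{-|x|^2/4q}v(X,t)$, and so
\[
e^{|x|^2/4q}\,y\cdot\nabla_yU=(X-x)\cdot\nabla v(X,t).
\]
Fix $\chi\in C_0^\infty(\Rn)$ with $\int\chi=1$. Testing the right side against $\nabla\chi(x)$ gives $\nabla v(X,t)$. The bound for $\nabla v$ now follows from \eqref{E: radial} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
Conditions (i) and (ii) served only to show that $\sup_t\|e^{\lambda\cdot x}u(t)\|$ is finite for each $\lambda$. Both theorems therefore hold, with any bounded potential, for solutions known to have this property.
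\end{remark}

\end{document}
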